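\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fc}{\mathfrak c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Fluctuation theory of skip-free Markov processes]{Fluctuation theory of skip-free downward Markov processes with applications to L\'evy-type processes and continuous-state branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

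\begin{document}

\begin{abstract}
We extend the fluctuation identities of Loeffen, Patie and Wang from transient skip-free Markov chains to all skip-free downward right processes on a subset of the line. We then compute the resulting scale functions. For L\'evy-type processes with no negative jumps and a locally Lipschitz symbol, they are given by a factorially convergent series. For continuous-state branching processes with immigration, they have an explicit Laplace transform and solve a Volterra equation. This solves the two-sided exit problem for that class, with no regularity or moment condition on the mechanisms. The transform formula also covers culling, migration and Ornstein--Uhlenbeck type processes.
\end{abstract}
\maketitle

\section{Introduction}

The exit of a Markov process from an interval is governed by a boundary value problem for its generator. When the process jumps, this problem is nonlocal and can rarely be solved. The main exception is a L\'evy process with jumps of one sign, for which a single scale function with a known Laplace transform gives the answer, see \cite{KKR}. It is natural to ask how much of this theory remains without spatial homogeneity.

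Building on Choi and Patie \cite{CP}, Loeffen, Patie and Wang \cite{LPW} answered this question for transient skip-free downward chains on the integers with stable states. Their Theorems 3.1 and 3.3 express the resolvent and the exit probabilities through three excessive functions. Their Theorem 5.4 computes these functions for Markov branching processes with immigration (MBIs). On an interval, Noba \cite{Noba} and Noba and Yamato \cite{NY} obtained exit identities for standard processes with one-sided jumps that have a reference measure. Their scale functions are defined by excursion measures, and the theory does not say how to find them from the generator. In particular it does not compute them for continuous-state branching processes with immigration (CBIs). For CBIs the downward passage time was treated by Duhalde, Foucart and Ma \cite{DFM}. The two-sided exit problem, for branching processes with immigration or culling in discrete or continuous space, is posed as open by Vidmar \cite[Section 1.3]{V1}, and \cite{LPW} settles the discrete case without culling.

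This paper makes three contributions. First, we prove the resolvent, hitting and two-sided exit identities of \cite{LPW} for an arbitrary skip-free downward right process on a Borel subset of $\R$. We attach a measure $W(x,\cdot)$ to each level $x$ and show that the probability of hitting $a$ before $[b,\infty)$, starting from $x$, is the Radon--Nikodym derivative $W(x,db)/W(a,db)$. This needs no transience, duality, local times or reference measure.

Second, we compute $W$ for L\'evy-type processes whose drift, Gaussian coefficient, jump measure and killing rate all depend on the state, under a local Lipschitz condition. The answer is a series that starts from the scale function of the L\'evy process obtained by freezing the coefficients.

Third, for a CBI with branching mechanism $\psi$ and immigration mechanism $\phi$ we prove
\[
\P_x(T_a<T_{[b})=\frac{\bW(x,b)}{\bW(a,b)},\qquad
\int_x^\infty e^{-\lambda y}\bW(x,y)\,dy=\int_\lambda^\infty\frac{e^{-xv}}{\psi(v)}\exp\Big(\int_\lambda^v\frac{\phi(u)}{\psi(u)}\,du\Big)dv
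\]
for $\ell<a\le x<b$, where $\ell=\lim_{\lambda\to\infty}\phi(\lambda)/\psi(\lambda)$ is the natural lower boundary. We also obtain the resolvent, the hitting probabilities of points and the law of the upward passage time. The transform formula remains true with culling or migration.

Section \ref{sec:prelim} fixes the setting and Section \ref{sec:general} contains the general theory. L\'evy-type processes are treated in Section \ref{sec:levy} and branching processes in Section \ref{sec:cbi}. Each of the last three sections includes a comparison with earlier work.

\section{Preliminaries}\label{sec:prelim}

Let $E\subset\R$ be a Borel set and let $(X,\P)$ be a right process on $E$ with cemetery $\partial$ and lifetime $\zeta$. Thus $X$ is strong Markov and its paths are right-continuous on $[0,\zeta)$. Functions are extended by $0$ at $\partial$. For a Borel set $A$ put $T_A=\inf\{t\in[0,\zeta):X_t\in A\}$, with $\inf\emptyset=\infty$. We write $T_a$, $T_{a]}$ and $T_{[b}$ when $A$ is $\{a\}$, $(-\infty,a]$ and $[b,\infty)$ respectively. Our standing assumption is that $X$ is \emph{skip-free downward}:
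\begin{equation}\label{skipfree}
\P_x(T_{a]}=T_a)=1\qquad\text{for all $a\le x$ in $E$}.
\end{equation}
For $a\le x$ in $E$ and $b\in\R$ let
\[
h(x,a)=\P_x(T_a<\infty),\qquad p(x,a,b)=\P_x(T_a<T_{[b}).
\]
By \eqref{skipfree} and the strong Markov property, $h(x,a)=h(x,z)h(z,a)$ for $a\le z\le x$. Hence the set
\[
E_0=\{a\in E: h(x,a)>0\text{ for all $x\in E$ with $x\ge a$}\}
\]
contains every point of $E$ that lies above one of its points. Moreover there is a nonincreasing function $H:E_0\to(0,\infty)$, unique up to a constant factor, such that
\begin{equation}\label{H}
h(x,a)=H(x)/H(a),\qquad a\le x\text{ in }E_0 .
\end{equation}
The resolvent is $G(x,A)=\E_x\int_0^\zeta 1_A(X_t)\,dt$. We write $G^{a]}$, $G^{[b}$ and $G^{a,b}$ when the integral is stopped at $T_a$, $T_{[b}$ and $T_a\wedge T_{[b}$ respectively. As in \cite{LPW}, discounting is absorbed into the killing. Our identities, applied to $X$ killed at an additional rate $q>0$, give the Laplace transforms at $q$ of the corresponding passage times.

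If the paths are c\`adl\`ag on $[0,\zeta)$ with no negative jumps, then $T_{[b_n}\wedge\zeta\uparrow T_{[b}\wedge\zeta$ as $b_n\uparrow b$. Indeed, if the limit $T$ is smaller than $\zeta$, then $X_T\ge\limsup X_{T_{[b_n}}\ge b$. For such paths it follows that
\begin{equation}\label{leftcont}
b\mapsto p(x,a,b)\quad\text{and}\quad b\mapsto G^{[b}(x,A)\quad\text{are left-continuous.}
\end{equation}

The next lemma takes the place of the duality argument in \cite{CP,LPW}.

\begin{lemma}\label{lem:sandwich}
Let $\mu$ be a signed measure and $\nu$ a measure on an interval $J$, both finite on compact sets, and let $f:J\to\R$ be nonincreasing. Suppose that for every $b\in J$ we have $\mu\ge f(b)\nu$ on $J\cap(-\infty,b]$ and $\mu\le f(b)\nu$ on $J\cap[b,\infty)$. Then $\mu(dy)=f(y)\nu(dy)$.
\end{lemma}
\begin{proof}
We have $\mu(\{b\})=f(b)\nu(\{b\})$, and $f(b')\nu\le\mu\le f(b)\nu$ on $[b,b']$. So $\mu$ has a density with respect to $\nu$. Taking $b,b'$ rational shows that this density equals $f$ at $\nu$-almost every interior point of $J$ where $f$ is continuous. The other points are countable in number and are covered by the identity for atoms.
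\end{proof}

We say that $X$ has \emph{symbol} $\Psi$ on an interval $I$ if the following holds for all $a<x<b$ in $E\cap I$ and all $\lambda>0$. The map $y\mapsto\Psi_y(\lambda)$ is bounded and Borel on $E\cap[a,b]$ and, with $\tau=T_a\wedge T_{[b}$,
\begin{equation}\label{symbol}
\E_x\big[e^{-\lambda X_{t\wedge\tau}}\big]=e^{-\lambda x}+\E_x\int_0^{t\wedge\tau}\Psi_{X_s}(\lambda)e^{-\lambda X_s}\,ds,\qquad t\ge0 .
\end{equation}
This is Dynkin's formula for a generator that maps $e^{-\lambda y}$ to $\Psi_y(\lambda)e^{-\lambda y}$.

\begin{lemma}\label{lem:dynkin}
Let $X$ have symbol $\Psi$ on $I$ and let $a<x<b$ be in $E\cap I$. Suppose that $\inf_{y\in E\cap[a,b]}\Psi_y(\lambda)>0$ for all large $\lambda$. Then $G^{a,b}(x,\cdot)$ is finite, $p(x,a,b)>0$ and, for $\lambda>0$,
\begin{equation}\label{dynkin}
\int\Psi_y(\lambda)e^{-\lambda y}G^{a,b}(x,dy)=p(x,a,b)e^{-\lambda a}-e^{-\lambda x}+\E_x\big[e^{-\lambda X_{T_{[b}}};T_{[b}<T_a\big].
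\end{equation}
\end{lemma}
\begin{proof}
The left-hand side of \eqref{symbol} is at most $e^{-\lambda a}$. Taking $\lambda$ large gives $\E_x[\tau\wedge\zeta]<\infty$, and letting $t\to\infty$ then gives \eqref{dynkin} for every $\lambda>0$. For large $\lambda$, \eqref{dynkin} implies $p(x,a,b)e^{-\lambda a}\ge e^{-\lambda x}-e^{-\lambda b}>0$.
\end{proof}

\section{Potential theory and fluctuation identities of skip-free Markov processes}\label{sec:general}

In this section we assume only \eqref{skipfree} and $E_0\neq\emptyset$. Differences of measures are taken on sets where all terms are finite.

\begin{theorem}\label{thm:scale}
Let $a\in E_0$ and $x\in E$ with $x\ge a$.
\begin{enumerate}[label=(\arabic*)]
\item There is a unique measure $W(a,\cdot)$ on $E$ such that
\begin{equation}\label{defW}
W(a,A)=\frac{G^{a]}(c,A)}{h(c,a)}\qquad\text{whenever $c\in E$, $c\ge a$ and $A\subset(-\infty,c]$}.
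\end{equation}
It is carried by $(a,\infty)$ and is finite on $(a,c]$ for each $c\in E$. Moreover
\begin{equation}\label{Ga}
G^{a]}(x,\cdot)=h(x,a)W(a,\cdot)-W(x,\cdot).
\end{equation}
\item For every real $b>a$,
\begin{equation}\label{Gab}
G^{a,b}(x,\cdot)=p(x,a,b)W(a,\cdot)-W(x,\cdot)\qquad\text{on }(-\infty,b].
\end{equation}
\item The two-sided exit probability satisfies
\begin{equation}\label{RN}
W(x,db)=p(x,a,b)\,W(a,db).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $a\le x\le c$ in $E$, the strong Markov property at $T_x$ gives
\begin{equation}\label{split}
G^{a]}(c,\cdot)=G^{x]}(c,\cdot)+h(c,x)G^{a]}(x,\cdot).
\end{equation}
The measure $G^{x]}(c,\cdot)$ is carried by $(x,\infty)$. Dividing \eqref{split} by $h(c,a)$ therefore shows that the prescriptions \eqref{defW} are consistent. They define $W(a,\cdot)$, which is carried by $(a,\infty)$.

For finiteness, choose $t$ with $\delta:=\P_c(T_a\le t)>0$. By \eqref{skipfree}, $\P_z(T_a\le t)\ge\delta$ for all $z\in E\cap[a,c]$. Let $S_0=0$ and let $S_{n+1}$ be the first entrance time of $[a,c]$ after $S_n+t$. Then $\P_c(S_n<T_a\wedge\zeta)\le(1-\delta)^n$. The time spent in $[a,c]$ before $T_a$ is covered by the intervals $[S_n,S_n+t]$ with $S_n<T_a\wedge\zeta$. Hence $G^{a]}(c,[a,c])\le t/\delta$. Dividing \eqref{split} by $h(c,x)$ now gives \eqref{Ga} on $(-\infty,c]$, and $c$ is arbitrary.

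(2) Write $T=T_{[b}$. The strong Markov property at $T$ gives
\begin{align*}
G^{a]}(x,\cdot)&=G^{a,b}(x,\cdot)+\E_x\big[G^{a]}(X_T,\cdot);T<T_a\big],\\
h(x,a)&=p(x,a,b)+\E_x\big[h(X_T,a);T<T_a\big].
\end{align*}
Substituting \eqref{Ga} on both sides of the first identity and using the second, we get
\begin{equation}\label{master}
G^{a,b}(x,\cdot)=p(x,a,b)W(a,\cdot)-W(x,\cdot)+\E_x\big[W(X_T,\cdot);T<T_a\big].
\end{equation}
Since $X_T\ge b$, the last term vanishes on $(-\infty,b]$.

(3) By \eqref{Gab}, $W(x,\cdot)\le p(x,a,b)W(a,\cdot)$ on $(-\infty,b]$. On $[b,\infty)$ the left-hand side of \eqref{master} vanishes, so the reverse inequality holds there. Since $p(x,a,\cdot)$ is nondecreasing, Lemma \ref{lem:sandwich} applies with $\mu=-W(x,\cdot)$, $\nu=W(a,\cdot)$ and $f=-p(x,a,\cdot)$, on the part of the convex hull of $E$ above $a$.
\end{proof}

We next turn to the unkilled resolvent. Let $J_0$ be the convex hull of $E_0$ and put
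\[
\bH^{[y}(x)=H(x)-H(y)\P_x(T_y<\infty),\qquad x,y\in E_0 .
\]

\begin{theorem}\label{thm:resolvent}
There is a unique measure $\pi$ on $E$ such that $G(c,\cdot)=H(c)\pi$ on $(-\infty,c]$ for every $c\in E_0$.
\begin{enumerate}[label=(\arabic*)]
\item For $x\in E_0$ we have $G(x,\cdot)+W(x,\cdot)=H(x)\pi$. For $x\in E$ and $b\in E_0$,
\begin{equation}\label{Gb}
G(x,\cdot)=G^{[b}(x,\cdot)+H(b)\P_x(T_b<\infty)\,\pi\qquad\text{on }(-\infty,b].
\end{equation}
\item Suppose that $X$ is transient, in the sense that $\pi$ is finite on compact subsets of $J_0$. Then, for every $x\in E$,
\begin{equation}\label{hunt}
G(x,dy)=\P_x(T_y<\infty)H(y)\,\pi(dy)\qquad\text{on }E_0 .
\end{equation}
Consequently, for $x,b\in E_0$ and as measures in $y\in E_0$,
\begin{gather*}
W(x,dy)=\bH^{[y}(x)\pi(dy),\qquad G(x,dy)=\big(H(x)-\bH^{[y}(x)\big)\pi(dy),\\
G^{[b}(x,dy)=\big(\bH^{[b}(x)-\bH^{[y}(x)\big)\pi(dy),\qquad y<b .
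\end{gather*}
Moreover $p(x,a,b)=\bH^{[b}(x)/\bH^{[b}(a)$ for $a\le x<b$ in $E_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $x\le c$ in $E_0$ we have $G(c,\cdot)=G^{x]}(c,\cdot)+h(c,x)G(x,\cdot)$. Restricting to $(-\infty,x]$ shows that $\pi$ is well defined. Restricting to $(-\infty,c]$ and dividing by $h(c,x)$ gives the first identity. In particular $G(z,\cdot)\le H(z)\pi$ for $z\in E_0$, with equality on $(-\infty,z]$.

For $x\in E$ and $b\in J_0$ put $g(x,b)=\E_x[H(X_{T_{[b}});T_{[b}<\infty]$. The strong Markov property at $T_{[b}$ yields
\begin{equation}\label{gsand}
G(x,\cdot)=G^{[b}(x,\cdot)+g(x,b)\pi\ \text{ on }(-\infty,b],\qquad G(x,\cdot)\le g(x,b)\pi\ \text{ on }[b,\infty).
\end{equation}
If $b\in E_0$, then $g(x,b)=H(b)\P_x(T_b<\infty)$ by \eqref{H}, since $T_{[b}\le T_b$. This proves \eqref{Gb}.

(2) The position $X_{T_{[b}}$ is nondecreasing in $b$, so $g(x,\cdot)$ is nonincreasing. Lemma \ref{lem:sandwich} and \eqref{gsand} give \eqref{hunt}, and the next three formulas follow from (1).

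For $a\le x<b$ in $E_0$, the events $\{T_a<T_b\}$ and $\{T_a<T_{[b}\}$ agree $\P_x$-a.s. Hence
\begin{align*}
H(x)&=p(x,a,b)H(a)+\P_x(T_b<T_a)H(b),\\
\P_x(T_b<\infty)&=p(x,a,b)\P_a(T_b<\infty)+\P_x(T_b<T_a),
\end{align*}
and so $\bH^{[b}(x)=p(x,a,b)\bH^{[b}(a)$. If $\bH^{[b}(a)$ were zero, then $H(b)\le H(a)$ would force $\P_a(T_b<\infty)=\P_b(T_a<\infty)=1$. The process would travel between $a$ and $b$ infinitely often. By right-continuity it would spend an infinite time in a compact neighbourhood of $b$ in $J_0$, which contradicts transience.
\end{proof}

\begin{remark}
For the chains of \cite{LPW} we have $E_0=E$, and $\pi(\{y\})$ is their $\mathfrak C\widehat H(y)$ times the mass of their reference measure at $y$. Theorems \ref{thm:scale} and \ref{thm:resolvent} then give the resolvent, hitting, two-sided exit and killed resolvent formulas of \cite[Theorems 3.1 and 3.3]{LPW}. For standard processes on an interval with a reference measure $m$, formulas \eqref{Ga}--\eqref{RN} are known from \cite{Noba,NY}, and $W(x,dy)$ is their scale function times $m(dy)$. What is new in this section is the removal of those hypotheses.
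\end{remark}

\section{L\'evy-type processes with no negative jumps}\label{sec:levy}

Let $E$ be an interval containing an open interval $I$, and let the paths of $X$ be c\`adl\`ag on $[0,\zeta)$ with no negative jumps. We assume that $X$ has, on $I$, the symbol
\begin{equation}\label{LK}
\Psi_y(\lambda)=-k_y+\gamma_y\lambda+\tfrac12\sigma_y^2\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda u}-1+\lambda u1_{\{u\le1\}}\big)\nu_y(du),
\end{equation}
where $k_y\ge0$ and $k_y+|\gamma_y|+\sigma^2_y+\int(1\wedge u^2)\nu_y(du)$ is locally bounded. We impose two conditions.
\begin{enumerate}[label=(L\arabic*)]
\item For each $y\in I$, $\Psi_y(\lambda)\to\infty$ as $\lambda\to\infty$. That is, the frozen L\'evy process is not a subordinator.
\item For each compact interval $K\subset I$ there are $C,\rho>0$ such that
\[
|\Psi_y(\lambda)-\Psi_z(\lambda)|\le C|y-z|\,|\Psi_z(\lambda)|,\qquad y,z\in K,\ \Re\lambda\ge\rho .
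\]
\end{enumerate}
The following lemma gives a criterion for (L2) in terms of the characteristics. Put
\[
\chi_y(\lambda)=\tfrac12\sigma_y^2\lambda+\int_{(0,1]}j(\lambda,u)\,\nu_y(du),\qquad j(\lambda,u)=\int_0^u(1-e^{-\lambda r})\,dr .
\]

\begin{lemma}\label{lem:symbol}
Assume \textup{(L1)}.
\begin{enumerate}[label=(\arabic*)]
\item For each $y\in I$ there is $\varepsilon>0$ such that $|\Psi_y(\lambda)|\ge\varepsilon|\lambda|(1+|\chi_y(\lambda)|)$ when $\Re\lambda$ is large.
\item Condition \textup{(L2)} holds if $k$ and $\gamma$ are locally Lipschitz and, for each compact interval $K\subset I$, there is $C$ such that
\[
|\sigma_y^2-\sigma_z^2|\le C|y-z|\sigma_z^2,\qquad|\nu_y-\nu_z|\le C|y-z|\,\nu_z,\qquad y,z\in K,
\]
the second inequality being one between measures.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Psi_y(\lambda)=\lambda(\gamma_y+\chi_y(\lambda))+B_y(\lambda)$, where $B_y(\lambda)=-k_y+\int_{(1,\infty)}(e^{-\lambda u}-1)\nu_y(du)$. The function $B_y$ is bounded on $\Re\lambda\ge0$ and nonpositive for $\lambda\ge0$. By (L1), $\eta:=\gamma_y+\chi_y(\rho)>0$ for some $\rho>0$. Since $\Re j(\lambda,u)\ge j(\Re\lambda,u)\ge0$, we get $|\gamma_y+\chi_y(\lambda)|\ge\eta$ for $\Re\lambda\ge\rho$. Thus
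\[
1+|\chi_y(\lambda)|\le\Big(1+\frac{1+|\gamma_y|}{\eta}\Big)|\gamma_y+\chi_y(\lambda)|,
\]
and the claim follows because $B_y$ is bounded.

(2) By symmetry let $\Im\lambda\ge0$. Then $\Im j(\lambda,u)=\int_0^ue^{-r\Re\lambda}\sin(r\Im\lambda)\,dr\ge0$, since the exponential factor decreases. So $\lambda$ and all the values $j(\lambda,u)$ lie in the closed first quadrant, whence
\[
\tfrac12\sigma_z^2|\lambda|+\int_{(0,1]}|j(\lambda,u)|\,\nu_z(du)\le\Re\chi_z(\lambda)+\Im\chi_z(\lambda)\le\sqrt2\,|\chi_z(\lambda)| .
\]
It follows that $|\chi_y-\chi_z|\le\sqrt2\,C|y-z||\chi_z|$. Hence the functions $1+|\chi_y|$, $y\in K$, are uniformly comparable, and
\[
|\Psi_y(\lambda)-\Psi_z(\lambda)|\le C'|y-z|\,|\lambda|\,(1+|\chi_z(\lambda)|),\qquad\Re\lambda\ge1 .
\]
This inequality extends the bound in (1) from each point of $K$ to a neighbourhood, with half the constant up to comparability. By compactness the bound in (1) is uniform on $K$, and (L2) follows.
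\end{proof}

In particular, (L1) implies (L2) when $\Psi_y(\lambda)=\gamma_y\lambda-k_y+\sum_{i=1}^na_i(y)\Psi^{(i)}(\lambda)$, where the $\Psi^{(i)}$ are exponents of the form \eqref{LK}, all coefficients are locally Lipschitz and the $a_i$ are positive. This includes every symbol that is affine in $y$, because on $(\alpha,\beta)$ such a symbol is a convex combination of $\Psi_\alpha$ and $\Psi_\beta$ with positive weights.

Fix $K=[a,b]\subset I$. Applying (L2) along fine partitions gives $|\Psi_y|\le e^{C|y-z|}|\Psi_z|$. By Lemma \ref{lem:symbol}(1), after increasing $\rho$ there is $\varepsilon>0$ with
\begin{equation}\label{bounds}
\varepsilon|\lambda|\le|\Psi_y(\lambda)|\le\varepsilon^{-1}|\lambda|^2,\qquad y\in K,\ \Re\lambda\ge\rho .
\end{equation}
By (L1) and continuity in $\lambda$, $\Psi_y(\lambda)\ge\varepsilon\lambda$ for real $\lambda\ge\rho$, so Lemma \ref{lem:dynkin} applies. Therefore $X$ killed on leaving $I$ has $E_0=I$, and $W$ will denote its scale measure. This killing does not affect $p(x,a,b)$ or $G^{a,b}$.

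The map $s\mapsto\Psi_s(\lambda)$ is Lipschitz on $K$. By Vitali's theorem, for almost every $s$ the derivative $\Psi_s'=\partial_s\Psi_s$ exists on the whole open half-plane and is analytic there, with $|\Psi'_s|\le C|\Psi_s|$. We increase $\rho$ once more so that this holds for $\Re\lambda\ge\rho$.

Let $\cH=L^2([a,\infty),e^{-2\rho y}dy)$ and write $\widehat v(\lambda)=\int e^{-\lambda y}v(y)\,dy$. By the Paley--Wiener theorem, $v\mapsto\widehat v$ identifies $\cH$ with $e^{-\lambda a}H^2$, where $H^2$ is the Hardy space of $\{\Re\lambda>\rho\}$. So multiplying $\widehat v$ by an analytic function bounded by $C$ defines an operator on $\cH$ of norm at most $C$. Such an operator preserves the property of vanishing to the left of a given point. Define $M_s$ and $R_s$ by
\[
\widehat{M_sv}=\frac{\Psi'_s}{\Psi_s}\,\widehat v,\qquad R_sv=1_{(s,\infty)}v .
\]
Let $w_a$ be the scale function of the L\'evy process frozen at $a$, so that $\widehat w_a=1/\Psi_a$. By \eqref{bounds}, $w_a(\cdot-a)\in\cH$.

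Finally, call a function $F$ \emph{$b$-negligible} if it is analytic on some right half-plane and satisfies $|F(\lambda)|\le C'|\lambda|^Ne^{-b\Re\lambda}$ there, for some $C'$ and some integer $N\ge0$. If $v\in\cH$ and $\widehat v$ is $b$-negligible, then $v=0$ a.e.\ on $[a,b)$. To see this, invert $\lambda^{-N-2}\widehat v(\lambda)$ along a vertical line and move the line to the right.

\begin{theorem}\label{thm:levy}
Assume \textup{(L1)} and \textup{(L2)}, and let $a<b$ be in $I$.
\begin{enumerate}[label=(\arabic*)]
\item The restriction of $W(a,\cdot)$ to $[a,b)$ is the only finite signed measure $\mu$ on $[a,b)$ such that
\begin{equation}\label{char}
\int\Psi_y(\lambda)e^{-\lambda y}\mu(dy)-e^{-\lambda a}\quad\text{is $b$-negligible.}
\end{equation}
\item We have $W(a,dy)=\bW(a,y)\,dy$, where on $[a,b)$
\begin{equation}\label{series}
\bW(a,\cdot)=\sum_{n\ge0}(-1)^n\int_{a<s_1<\dots<s_n<b}M_{s_n}R_{s_n}\cdots M_{s_1}R_{s_1}\,w_a(\cdot-a)\,ds_1\cdots ds_n .
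\end{equation}
The $n$-th term has $\cH$-norm at most $\|w_a(\cdot-a)\|\,C^n(b-a)^n/n!$.
\item For $a<x<b$,
\begin{gather*}
p(x,a,b)=\lim_{\delta\downarrow0}\frac{\int_{b-\delta}^b\bW(x,y)\,dy}{\int_{b-\delta}^b\bW(a,y)\,dy},\\
G^{a,b}(x,dy)=\big(p(x,a,b)\bW(a,y)-\bW(x,y)\big)dy\quad\text{on }(a,b),\\
\P_x(T_{[b}<T_a)=1-p(x,a,b)-\int k_y\,G^{a,b}(x,dy).
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $b'\in I$ with $b'>b$ and apply \eqref{dynkin} to the interval $(a,b')$ with starting point $b$. The identity extends analytically to a right half-plane. By \eqref{Gab}, $G^{a,b'}(b,\cdot)=p(b,a,b')W(a,\cdot)$ on $[a,b)$, and $p(b,a,b')>0$. The integral over $[b,b')$ and the last two terms of \eqref{dynkin} are $b$-negligible. So $W(a,\cdot)$ satisfies \eqref{char}.

Let $\mu$ be the difference of two solutions. Put $C_1=Ce^{C(b-a)}$ and choose $\delta>0$ with $C_1(\delta+\sqrt{\delta/(2\rho)})<1$. Suppose that $\mu$ vanishes on $[a,z)$ for some $z\in[a,b)$, and let $d=(z+\delta)\wedge b$. It suffices to show that $\mu$ vanishes on $[z,d)$, since we may start from $z=a$ and iterate.

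Set $v(y)=\mu([z,y])$ for $y\in[z,d)$ and $v=0$ elsewhere. The function $\int_{[z,d)}\Psi_y(\lambda)e^{-\lambda y}\mu(dy)$ is $d$-negligible. Integration by parts shows that so is
\[
\int_z^d\big(\lambda\Psi_y(\lambda)-\Psi'_y(\lambda)\big)e^{-\lambda y}v(y)\,dy .
\]
Divide by $\lambda\Psi_z(\lambda)$ and write $\Psi_y=\Psi_z+\int_z^y\Psi'_s\,ds$. The result is still $d$-negligible by \eqref{bounds}. It is the Laplace transform of $v+r$, where
\[
r=\int_z^dN_s\big(R_sv-v(s)1_{(s,\infty)}\big)ds
\]
and $N_s$ is the operator with multiplier $\Psi'_s/\Psi_z$, of norm at most $C_1$. Hence $v=-r$ a.e.\ on $[a,d)$, and so $\|v\|\le\|r\|$. On the other hand $\|1_{(s,\infty)}\|=e^{-\rho s}/\sqrt{2\rho}$, and the Cauchy--Schwarz inequality gives
\[
\|r\|\le C_1\big(\delta+\sqrt{\delta/(2\rho)}\big)\|v\| .
\]
Thus $v=0$ a.e. By right-continuity $v=0$ on $[z,d)$, so $\mu$ vanishes there.

(2) The bound on the terms follows from $\|M_sR_s\|\le C$. Let $u_s\in\cH$ be the sum of the series with $b$ replaced by $s\in[a,b]$. Then
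\[
u_s=w_a(\cdot-a)-\int_a^sM_tR_tu_t\,dt .
\]
Fix $\lambda$ with $\Re\lambda>\rho$ and define bounded functionals on $\cH$ by $\Lambda_s(v)=\int\Psi_{y\wedge s}(\lambda)e^{-\lambda y}v(y)\,dy$. Then
\[
\Lambda_s(v)=\Lambda_a(v)+\int_a^s\Psi'_t(\lambda)\widehat{R_tv}(\lambda)\,dt .
\]
Both $s\mapsto u_s$ and $s\mapsto\Lambda_s$ are Lipschitz, and $M_sR_su_s$ vanishes to the left of $s$. Therefore, for almost every $s$,
\[
\frac{d}{ds}\Lambda_s(u_s)=\Psi'_s(\lambda)\widehat{R_su_s}(\lambda)-\Psi_s(\lambda)\widehat{M_sR_su_s}(\lambda)=0 .
\]
Hence $\Lambda_b(u_b)=\Lambda_a(u_a)=e^{-\lambda a}$. The contribution of $[b,\infty)$ to $\Lambda_b(u_b)$ is $b$-negligible by the Cauchy--Schwarz inequality. So the measure $u_b(y)\,dy$ on $[a,b)$ satisfies \eqref{char}, and (1) identifies it with $W(a,\cdot)$.

(3) For small $\delta$, the process started above $b$ visits $b-\delta/2$ before $a$ with positive probability. By right-continuity, $W(a,(b-\delta,b))>0$. The first formula now follows from \eqref{RN} and \eqref{leftcont}. The second is \eqref{Gab}, and the third is \eqref{dynkin} with $\lambda\downarrow0$.
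\end{proof}

\begin{remark}
Together with \eqref{dynkin}, Theorem \ref{thm:levy} also gives the Laplace transform of the exit position. Freezing coefficients is a classical device. The idea of changing the dynamics above one level at a time is used for refracted processes by Kyprianou and Loeffen \cite{KL} and for level-dependent drifts by Czarna et al.\ \cite{CPRY}. In those papers the Gaussian part and the jumps do not depend on the state, while the drift may be discontinuous. Theorem \ref{thm:levy} takes the process as given. Condition (L2) excludes discontinuous coefficients and stable-like processes of variable index. For these Theorem \ref{thm:scale} still applies, but we do not prove \eqref{series}.
\end{remark}

\section{Continuous-state branching processes with immigration}\label{sec:cbi}

For affine symbols the scale measure has a closed form. We first prove this in a setting that covers both discrete and continuous state spaces. Let $\lambda_0\ge0$ and let $\psi,\phi$ be continuous functions on $(\lambda_0,\infty)$ with $\psi>0$ and $\liminf_{\lambda\to\infty}\psi(\lambda)>0$. Put $\ell=\limsup_{\lambda\to\infty}\phi(\lambda)/\psi(\lambda)$ and fix $\theta>\lambda_0$. For $\lambda>\lambda_0$ and $x>\ell$ define
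\begin{equation}\label{V}
\vartheta(\lambda)=\exp\Big(-\int_\theta^\lambda\frac{\phi(u)}{\psi(u)}\,du\Big),\qquad V(x,\lambda)=\vartheta(\lambda)\int_\lambda^\infty\frac{e^{-xv}}{\psi(v)\vartheta(v)}\,dv .
\end{equation}
The integral converges. With $\cD u=-\psi u'-\phi u$, we have $\cD\vartheta=0$ and $\cD V(x,\cdot)(\lambda)=e^{-\lambda x}$.

\begin{theorem}\label{thm:affine}
Let $E$ be unbounded above and let $X$ be skip-free downward, with paths that are locally bounded on $[0,\zeta)$. Let $a\in E$ with $a>\ell$. Suppose that $X$ has a symbol on $[a,\infty)$ which equals $y\psi(\lambda)-\phi(\lambda)$ for $\lambda>\lambda_0$. Then $a\in E_0$ and
\[
\int e^{-\lambda y}\,W(a,dy)=V(a,\lambda),\qquad\lambda>\lambda_0 .
\]
\end{theorem}

\begin{proof}
Choose $a'\in(\ell,a)$. For large $\lambda$ we have $\phi\le a'\psi$, so the symbol is at least $(a-a')\psi(\lambda)$ on $[a,\infty)$. Lemma \ref{lem:dynkin} applies and gives $a\in E_0$.

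Let $a<x<b$ be in $E$ and let $u$ be the Laplace transform of $G^{a,b}(x,\cdot)$. The left-hand side of \eqref{dynkin} is $\cD u(\lambda)$. Solving this linear equation on $(\lambda_0,\infty)$ gives, for some constant $\fc$,
\[
u(\lambda)=p(x,a,b)V(a,\lambda)-V(x,\lambda)+\E_x\big[V(X_{T_{[b}},\lambda);T_{[b}<T_a\big]+\fc\,\vartheta(\lambda).
\]
As $\lambda\to\infty$, both $u(\lambda)$ and $\sup_{z\ge a}V(z,\lambda)=V(a,\lambda)$ are $O(e^{-a\lambda})$, while $e^{a'\lambda}\vartheta(\lambda)$ is bounded away from zero. Hence $\fc=0$. Now let $b\to\infty$. Then $T_{[b}\wedge\zeta\uparrow\zeta$ and $V(b,\lambda)\to0$, so
\begin{equation}\label{GaLT}
\int e^{-\lambda y}G^{a]}(x,dy)=h(x,a)V(a,\lambda)-V(x,\lambda),\qquad\lambda>\lambda_0 .
\end{equation}
Divide by $h(x,a)$ and let $x\to\infty$. The measure $G^{a]}(x,\cdot)/h(x,a)$ is dominated by $W(a,\cdot)$ and agrees with it on $(-\infty,x]$. So the left-hand side tends to $\int e^{-\lambda y}W(a,dy)$.

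It remains to show that $V(x,\lambda)/h(x,a)\to0$. Take $\lambda_0<\lambda_1<\lambda_2<\lambda$. Since \eqref{GaLT} is nonnegative at $\lambda_1$, we have $h(x,a)\ge V(x,\lambda_1)/V(a,\lambda_1)$. By \eqref{V}, this is at least a positive constant times $e^{-\lambda_2x}$, whereas $V(x,\lambda)\le e^{-\lambda(x-a)}V(a,\lambda)$.
\end{proof}

\begin{remark}
With \eqref{Gab} and \eqref{RN}, Theorem \ref{thm:affine} solves the two-sided exit problem above $\ell$ for the following processes.
\begin{enumerate}[label=(\roman*)]
\item MBIs with culling \cite{V1}. Here $p(x,a,b)=W(x,\{b\})/W(a,\{b\})$. Without culling, the substitution $s=e^{-\lambda}$ turns $V(a,\lambda)$, $a\ge1$, into the generating function in \cite[Theorem 5.4]{LPW}.
\item Branching processes with spectrally positive migration \cite{V2}, with $\psi(\lambda)\to\infty$ and $a>0$. Here $-\phi$ is an arbitrary exponent of the form \eqref{LK}.
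\item Mean-reverting Ornstein--Uhlenbeck type processes with no negative jumps. Here $\psi(\lambda)=\gamma\lambda$ with $\gamma>0$, and $-\phi$ is the exponent of the driving L\'evy process.
\end{enumerate}
Affine symbols \eqref{LK} whose slope $\psi$ is not eventually positive are covered by Theorem \ref{thm:levy} on every open interval where (L1) holds.
\end{remark}

From now on $X$ is a CBI on $E=[0,\infty)$. Its branching mechanism $\psi$ is an exponent of the form \eqref{LK} with constant characteristics and killing rate $k=-\psi(0)$. Its immigration mechanism is
\[
\phi(\lambda)=q+\beta\lambda+\int_{(0,\infty)}(1-e^{-\lambda u})\,m(du),\qquad q,\beta\ge0,\quad\int(1\wedge u)\,m(du)<\infty .
\]
We use the following standard facts, see \cite{KW,Li}. With $\partial=\infty$, $X$ is a Feller process on $[0,\infty]$ with no negative jumps, and
\begin{equation}\label{CBI}
\E_x\big[e^{-\lambda X_t}\big]=\exp\Big(-xv_t(\lambda)-\int_0^t\phi(v_s(\lambda))\,ds\Big),\qquad\partial_tv_t=-\psi(v_t),\quad v_0(\lambda)=\lambda .
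\end{equation}
Each $v_t$ is a Bernstein function. For $\lambda>0$, the process
\[
e^{-\lambda X_t}-\int_0^t\big(X_s\psi(\lambda)-\phi(\lambda)\big)e^{-\lambda X_s}\,ds
\]
is a martingale. Explosion is allowed. We assume $\psi(\lambda)\to\infty$, since otherwise the paths are nondecreasing and there is no two-sided problem. Let $\lambda_0$ be the largest zero of $\psi$.

Let $w$ be the L\'evy scale function, given by $\widehat w=1/\psi$ on $(\lambda_0,\infty)$. It is nondecreasing and absolutely continuous on $[0,\infty)$, positive on $(0,\infty)$, and $w(0)=\lim_{\lambda\to\infty}\lambda/\psi(\lambda)$, see \cite{KKR}. Let $w(du)$ be its Stieltjes measure, including the atom $w(0)$ at $0$, and put
\[
\kappa(z)=\beta w'(z)+\int_{[0,z]}\big(q+m((z-u,\infty))\big)\,w(du),\qquad z>0 .
\]
Multiplying the Laplace transforms $\lambda/\psi(\lambda)$ and $\phi(\lambda)/\lambda$ gives
\begin{equation}\label{kappa}
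\frac{\phi(\lambda)}{\psi(\lambda)}=\ell+\widehat\kappa(\lambda),\qquad\ell=\beta w(0),\qquad\lambda>\lambda_0 .
\end{equation}
By \eqref{kappa}, $\vartheta$ is the Laplace transform of a measure $\pi$, namely the one for which $e^{-\theta y}\pi(dy)$ is the infinitely divisible law with drift $\ell$ and L\'evy measure $e^{-\theta z}z^{-1}\kappa(z)\,dz$. In particular $\pi([0,b))>0$ for $b>\ell$. For limit laws of CBIs this description is due to Keller-Ressel and Mijatovi\'c \cite{KM}. We write $\kappa\not\equiv0$ if $\kappa$ is not zero almost everywhere. This fails only if $\phi=0$ or if $\psi$ and $\phi$ are both proportional to $\lambda$, in which case $X$ is deterministic.

\begin{lemma}\label{lem:finite}
If $\kappa\not\equiv0$, then $\E_x[T_{[b}\wedge\zeta]<\infty$ for all $x,b\ge0$.
\end{lemma}
\begin{proof}
By \eqref{CBI}, $\P_x(X_1<b)\le\P_0(X_1<b)$. By the Markov property it is enough to show that $\P_0(X_1<b)<1$. Otherwise the infinitely divisible law of $X_1$ under $\P_0$ is bounded, hence degenerate, and $\int_0^1\phi(v_s(\lambda))\,ds$ is proportional to $\lambda$. The integrands are nonnegative, concave in $\lambda$ and continuous in $s$, so each of them is proportional to $\lambda$. Taking $s=0$ gives $\phi(\lambda)=\beta\lambda$, and $\beta>0$ because $\kappa\not\equiv0$. Then $v_s$, and hence $\psi$, is proportional to $\lambda$. This contradicts $\kappa\not\equiv0$.
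\end{proof}

\begin{theorem}\label{thm:cbi}
For $x>\ell$ we have $W(x,dy)=\bW(x,y)\,dy$. Here $\bW(x,y)=0$ for $y\le x$, and for $y>x$ it is the unique locally integrable solution on $[x,\infty)$ of
\begin{equation}\label{volterra}
(y-\ell)\,\bW(x,y)=w(y-x)+\int_x^y\kappa(y-z)\,\bW(x,z)\,dz .
\end{equation}
The function $\bW(x,\cdot)$ is positive and continuous on $(x,\infty)$ and has Laplace transform $V(x,\cdot)$. Furthermore, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For $\ell<a\le x<b$,
\begin{gather*}
\P_x(T_a<T_{[b})=\frac{\bW(x,b)}{\bW(a,b)},\\
G^{a,b}(x,dy)=\Big(\frac{\bW(x,b)}{\bW(a,b)}\bW(a,y)-\bW(x,y)\Big)dy\quad\text{on }(a,b),\\
\P_x(T_{[b}<T_a)=1-\frac{\bW(x,b)}{\bW(a,b)}-\int(ky+q)\,G^{a,b}(x,dy).
\end{gather*}
\item If $q>0$ and $\ell<x<b$, then $\P_x(T_\ell<T_{[b})=\bW(x,b)/\bW(\ell+,b)$, where $\bW(\ell+,b)=\lim_{a\downarrow\ell}\bW(a,b)\in(0,\infty]$.
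\item Let $\kappa\not\equiv0$. Then $\pi$ has a positive left-continuous density $\varpi$ on $(\ell,\infty)$ and, for $\ell<x<b$,
\begin{gather*}
G^{[b}(x,\cdot)=\frac{\bW(x,b)}{\varpi(b)}\,\pi-W(x,\cdot)\quad\text{on }[0,b),\\
\P_x(T_{[b}<\infty)=1-\int(ky+q)\,G^{[b}(x,dy).
\end{gather*}
\item Let $\kappa\not\equiv0$ and $x,y>\ell$, and put $H(x)=\int_{\lambda_0}^\infty\frac{e^{-xv}}{\psi(v)\vartheta(v)}\,dv$. If this integral is finite, as it is when $q>0$ or $\lambda_0>0$, then
\[
G(x,\cdot)=H(x)\pi-W(x,\cdot),\qquad\P_x(T_y<\infty)=\frac1{H(y)}\Big(H(x)-\frac{\bW(x,y)}{\varpi(y)}\Big).
\]
Otherwise $\P_x(T_y<\infty)=1$.
\item Let $\kappa\not\equiv0$ and $0\le x\le\ell$. Replace the upper limit $\infty$ by $\theta$ in the definitions of $V(x,\cdot)$ and $H(x)$. Then $V(x,\cdot)$ is the Laplace transform of a signed measure on $[0,\infty)$ with a left-continuous density on $(\ell,\infty)$. With these in place of $W(x,\cdot)$ and $\bW(x,\cdot)$, items \textup{(3)} and \textup{(4)} hold for all $b,y>\ell$.
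\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:affine}, $W(x,\cdot)$ has Laplace transform $V(x,\cdot)$. By \eqref{kappa}, the equation $\cD V=e^{-\lambda x}$ reads
\[
-\partial_\lambda V-\ell V=e^{-\lambda x}\widehat w+\widehat\kappa V .
\]
Inverting the transforms, we obtain on $[x,\infty)$
\[
(y-\ell)\,W(x,dy)=\Big(w(y-x)+\int_{[x,y]}\kappa(y-z)\,W(x,dz)\Big)dy .
\]
So $W(x,\cdot)$ has a density that solves \eqref{volterra} almost everywhere. Choose $\rho$ with $\widehat\kappa(\rho)<x-\ell$. For each $b>x$, the operator $f\mapsto(y-\ell)^{-1}\int_x^y\kappa(y-z)f(z)\,dz$ is a strict contraction on both $L^1[x,b]$ and $C[x,b]$, with the norms weighted by $e^{-\rho y}$. Hence the solution is unique and has a continuous version. It is at least $w(y-x)/(y-\ell)>0$.

(1) By \eqref{RN}, the first formula holds for almost every $b>x$. Both sides are left-continuous in $b$ by \eqref{leftcont}, so it holds for all $b>x$. The second formula is \eqref{Gab} and the third is \eqref{dynkin} with $\lambda\downarrow0$.

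(2) The events $\{T_a<T_{[b}\}$ decrease as $a\downarrow\ell$, and each contains $\{T_\ell<T_{[b}\}$. On their intersection, $T=\lim_{a\downarrow\ell}T_a\le\zeta$, and $\zeta<\infty$ a.s.\ because $q>0$. Quasi-left-continuity gives $X_T=\ell$, and so $T_\ell<T_{[b}$. Now let $a\downarrow\ell$ in (1).

(3) We treat all $x\ge0$ at once, using the convention of (5), under which $\cD V(x,\cdot)=e^{-\lambda x}$ still holds. Let $b>x\vee\ell$, write $T=T_{[b}$ and let $u$ be the Laplace transform of $G^{[b}(x,\cdot)$. By Lemma \ref{lem:finite} and optional stopping,
\[
\cD u(\lambda)=\E_x\big[e^{-\lambda X_T};T<\infty\big]-e^{-\lambda x},\qquad\lambda>0 .
\]
Letting $\lambda\downarrow0$ gives the formula for $\P_x(T<\infty)$. Solving the equation on $(\lambda_0,\infty)$ gives a constant $\fc(x,b)$ such that
\[
u=\fc(x,b)\vartheta-V(x,\cdot)+\E_x[V(X_T,\cdot);T<\infty].
\]
For $x\le\ell$, this shows that $V(x,\cdot)$ is the transform of a signed measure. In all cases
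\begin{equation}\label{masterb}
G^{[b}(x,\cdot)=\fc(x,b)\,\pi-W(x,\cdot)+\E_x\big[W(X_T,\cdot);T<\infty\big],
\end{equation}
and the last term vanishes on $[0,b]$. Evaluate \eqref{masterb} on $[0,b_1)$, where $x\vee\ell<b_1\le b$. Since $\pi([0,b_1))>0$, we see from \eqref{leftcont} that $\fc(x,\cdot)$ is nondecreasing and left-continuous on $(x\vee\ell,\infty)$. It is positive if $x>\ell$.

By \eqref{masterb}, $W(x,\cdot)\le\fc(x,b)\pi$ on $[0,b]$, and the reverse inequality holds on $[b,\infty)$. Lemma \ref{lem:sandwich} yields
\[
W(x,dy)=\fc(x,y)\,\pi(dy)\qquad\text{on }(x\vee\ell,\infty).
\]
For $x>\ell$, it follows that $\bW(x,\cdot)/\fc(x,\cdot)$ is a positive left-continuous density of $\pi$ on $(x,\infty)$. Left-continuous densities are unique, so these functions define $\varpi$ on $(\ell,\infty)$. For $x\le\ell$, the left-continuous density of the signed measure is $\fc(x,\cdot)\varpi$. In both cases $\fc(x,b)=\bW(x,b)/\varpi(b)$, which proves (3) and the corresponding part of (5).

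(4) For $\lambda>\lambda_0$, $v_t(\lambda)$ decreases from $\lambda$ to $\lambda_0$. Integrating \eqref{CBI} in $t$ and substituting $v=v_t(\lambda)$ gives, for all $x\ge0$,
\[
\int e^{-\lambda y}G(x,dy)=\vartheta(\lambda)\int_{\lambda_0}^\lambda\frac{e^{-xv}}{\psi(v)\vartheta(v)}\,dv=H(x)\vartheta(\lambda)-V(x,\lambda).
\]
If $q>0$ or $\lambda_0>0$, then $\phi(\lambda_0)>0$. In that case $H$ is finite, because $\phi/(\psi\vartheta)=(1/\vartheta)'$ is integrable near $\lambda_0$.

Suppose that $H$ is finite. Then $G(x,\cdot)=H(x)\pi-W(x,\cdot)$. In particular $G(c,\cdot)=H(c)\pi$ on $[0,c]$ for $c>\ell$. So $\pi$ and the restriction of $H$ to $(\ell,\infty)$ are those of Theorem \ref{thm:resolvent}, for a suitable normalisation. Comparing \eqref{Gb} with \eqref{masterb} gives
\[
\fc(x,y)=H(x)-H(y)\P_x(T_y<\infty),\qquad y>x\vee\ell .
\]
This is the stated formula for such $y$. For $\ell<y\le x$ the stated formula is \eqref{H}.

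Suppose that $H$ is infinite. Then $q=\lambda_0=0$, and hence $k=0$. By (3), $T_{[b}<\infty$ a.s.\ for every $b$. By \eqref{GaLT}, $h(z,y)\ge V(z,\lambda)/V(y,\lambda)$ for $z>y>\ell$. This ratio tends to $1$ as $\lambda\downarrow0$, because both integrals in \eqref{V} diverge at $0$. Hence $\P_x(T_y<\infty)=1$. This completes the proof of (4) and (5).
\end{proof}

Theorem \ref{thm:cbi} is the continuous-state counterpart of \cite[Theorem 5.4]{LPW}, and \eqref{volterra} replaces the recursions used there. The parameters $q$ and $k$ act as Laplace variables for the passage time $T$ and for $\int_0^TX_s\,ds$. In particular, item (2) for $q=0$ is obtained by letting $q\downarrow0$ in the probabilities. When $\phi=0$, equation \eqref{volterra} gives $\bW(x,y)=w(y-x)/y$, which is the known consequence of Lamperti's time change.

The case $y\le x$ of item (4) and the recurrence criterion are due to \cite{DFM}. Downward passage with culling or migration is studied in \cite{V1,V2}. The abstract of Wang's thesis \cite{Wang} reports results on hitting and passage times of CBIs, obtained by intertwining with MBIs. We have not seen its full text, but the later paper \cite{LPW} records that most of its identities have no CBI analogue in the literature. To our knowledge, the formulas for $\bW$ and the explicit two-sided and upward identities above are new for general $\psi$ and $\phi$.

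\begin{example}
Let $\psi(\lambda)=\lambda^\alpha$ and $\phi(\lambda)=\delta\lambda^{\alpha-1}$, with $1<\alpha\le2$ and $\delta>0$. Then $\ell=0$, and substituting $v=\lambda s$ in \eqref{V} gives $V(x,\lambda)=\lambda^{1-\alpha}\int_1^\infty e^{-\lambda xs}s^{\delta-\alpha}\,ds$. Hence
\[
\bW(x,y)=\frac1{\Gamma(\alpha-1)}\int_1^{y/x}(y-xs)^{\alpha-2}s^{\delta-\alpha}\,ds,\qquad0<x<y .
\]
For $\alpha=2$ and $\delta\ne1$ this equals $((y/x)^{\delta-1}-1)/(\delta-1)$. This is the scale increment from $x$ to $y$ times the speed density at $y$ of the diffusion with generator $yf''+\delta f'$, as it should be.
\end{example}

\end{document}
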